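\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\s}{\infty}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\TCAlg}{\Theta\text{-}\CAlg}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Parf}{\mathsf{Perf}}
\newcommand{\IParf}{\widehat{\mathsf{Perf}}}
\newcommand{\Map}{\mathbf{Map}}
\newcommand{\Nat}{\mathbf{Nat}}
\newcommand{\Eq}{\mathbf{Eq}}
\newcommand{\Spec}{\mathbf{Spec}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
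\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Tannakian duality for $\Theta$-categories\\ by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the duality theorem of Nuiten and To\"en. Over any
commutative ring, a neutralized Tannakian $\Theta$-category is equivalent, as a
symmetric monoidal $\s$-category, to the ind-perfect complexes on its pointed
stack of fiber functors, and this stack is a Tannakian gerbe. An adjunction
formula and dimension shifting replace the $\Theta$-categories of modules and
the descent theorem of the original proof.
\end{abstract}

\tableofcontents

\section*{Introduction}

Classical Tannakian duality describes a rigid tensor category in terms of the
automorphisms of a fiber functor \cite{Saa,DM}. Its extensions to
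$\s$-categories by Lurie, Wallbridge and Iwanari \cite{DAG8,Wal,Iwa} are based on
$E_\s$-algebras. In order to reach the affine stacks and schematic homotopy
types of \cite{Toe} in all characteristics, Nuiten and To\"en introduced
$\Theta$-categories and proved a duality theorem for them
\cite[Thm.~2.9]{NT}. Since then, Mundinger and Sahai have reconstructed derived
stacks from their $\Theta$-categories \cite{MS}, and Nuiten, To\"en and Vezzosi
have obtained a duality theorem, including the non-neutral case, for the richer
notion of algebraic $\Theta$-category \cite{NTV}.

Let $\omega\colon T\to\QCoh(k)$ be the fiber functor, $F$ the dual stack and
$B=\omega_*(k)$. The proof in \cite{NT} rests on two tools. The first is a
theory of $\Theta$-categories of modules, with a universal property and a
recognition theorem that identifies $\QCoh(k)$ with $B$-modules in $T$
\cite[\S1.3]{NT}. The second is a descent theorem for $\s$-categories of modules
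\cite[App.~A]{NT}. With these, the dualizable objects of $T$ and of $\QCoh(F)$
are written as limits of two cosimplicial $\s$-categories, which are compared
term by term. Versions of both tools appear again in
\cite[\S4.3, App.~B]{NTV}.

\medskip

This note shows that neither tool is needed. The argument has two steps.
\begin{enumerate}
\item By adjunction, a transformation $f\to\omega$ is a transformation
$f\omega_*\to\id$. On algebras, $\omega_*$ takes the coproduct with $B$. Hence a
$k$-linear transformation is just an algebra map $f(B)\to k$
(Proposition~\ref{p-eq}). This computes the fibers of the base point
$x\colon\Spec k\to F$.
\item The functor $\beta\colon T\to\QCoh(F)$ has a right adjoint, and by the
first step the counit is invertible on coinduced objects $x_*E$. Passing from
$V$ to the cofiber of $V\to x_*x^*V$ therefore shifts the fiber of the counit by
one degree. Under a Tor-dimension condition this fiber is always coconnective,
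so it is zero (Lemma~\ref{l-shift}).
\end{enumerate}
Like the original proof, ours uses that a coconnective $\LSym$-algebra is the
algebra of functions on its spectrum. This is due to To\"en \cite[\S2.2]{Toe} for
cosimplicial rings; see Mathew and Mondal \cite{MM} for $\LSym$-algebras. It is
taken as known in \cite{NT}, and we include a proof in the appendix. From
\cite{NT} we import only the definitions and constructions needed to state the
theorem.

\medskip

Several ideas are borrowed. The algebra $B$, the argument for its positive
Tor-dimension, and the formal verification of the gerbe axioms follow \cite{NT}.
The statement of Proposition~\ref{p-eq} is implicit there, and goes back to the
classical description of the torsor of isomorphisms between fiber functors
\cite[\S3]{DM}; see \cite{Wal,Iwa} for $E_\s$-versions. Dimension shifting along
coinduced objects is the effaceability argument of \cite{Gro}. What we contribute
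is the shorter route to the theorem.

\section{$\Theta$-Categories}

Throughout, $k$ is a commutative ring and $A,A'$ denote discrete commutative
$k$-algebras. Functors are $\s$-functors and tensor products are derived.
Complexes are graded cohomologically, so \emph{coconnective} means concentrated
in degrees $\geq0$.

\subsection{$\Theta$-Categories and $\Theta$-functors}

\begin{df}\label{d-theta}
A \emph{$\Theta$-category} consists of a presentable symmetric monoidal
$\s$-category $T$, a presentable $\s$-category $\TCAlg(T)$ of
\emph{$\Theta$-algebras}, and a conservative functor
$U\colon\TCAlg(T)\to\CAlg(T)$ preserving limits and colimits. A
\emph{$\Theta$-functor} $T\to S$ is an object $(f,f^\Theta,fU\simeq Uf^\Theta)$ of
\begin{equation}\label{e-fun}
\Fun^\otimes(T,S)\underset{\Fun(\TCAlg(T),\CAlg(S))}{\times}
\Fun(\TCAlg(T),\TCAlg(S))
\end{equation}
such that $f$ and $f^\Theta$ have right adjoints $f_*$ and $f^\Theta_*$, and the
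mate $Uf^\Theta_*\to f_*U$ is invertible. Equivalences between
$\Theta$-functors are taken in \eqref{e-fun}.
\end{df}

This is \cite[Def.~1.5]{NT} written with left adjoints. There one specifies the
square $Uf_*^\Theta\simeq f_*U$ and asks that its mate be invertible on
underlying objects, hence invertible. The two descriptions are exchanged by
taking mates \cite[Cor.~4.7.4.18]{HA}.

We write $f$ for $f^\Theta$ as well. Since $U$ preserves colimits, the initial
$\Theta$-algebra is $\one$ and coproducts of $\Theta$-algebras are tensor
products. The conservative functor $U$ carries the unit and counit of
$(f^\Theta,f^\Theta_*)$ to those of $(f,f_*)$. So a $\Theta$-functor is an
equivalence as soon as its underlying functor is.

We always regard the $\s$-category $\QCoh(A)$ of complexes of $A$-modules as a
$\Theta$-category whose $\Theta$-algebras are the $\LSym$-algebras, or derived
commutative rings, under $A$ \cite{BCN,Rak}. A \emph{$k$-linear}
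$\Theta$-category is a $\Theta$-category under $\QCoh(k)$. It is stable, being a
module over $\QCoh(k)$. It is \emph{rigid} if it is compactly generated and its
compact objects are exactly the dualizable ones.

\subsection{Equivalences between $\Theta$-functors}\label{s-eq}

Let $\iota\colon\QCoh(k)\to T$ be a rigid $k$-linear $\Theta$-category and
$\omega\colon T\to\QCoh(k)$ a $k$-linear $\Theta$-functor, so that
$\omega\iota\simeq\id$. We put
$$B:=\omega_*(k)\in\TCAlg(T).$$
Let $\eps\colon\omega\omega_*\to\id$ be the counit and let
$j\colon\iota\to\omega_*$ be adjoint to $\omega\iota\simeq\id$; thus
$\eps\circ\omega j\simeq\id$. The pair $(\omega,\omega_*)$ is an adjunction of
lax symmetric monoidal functors \cite[Cor.~7.3.2.7]{HA}, so $\eps$ and $j$ are
monoidal. They also lift to $\Theta$-algebras.

\begin{prop}\label{p-eq}
Let $p\colon\QCoh(k)\to S$ be a $k$-linear $\Theta$-category and $f\colon T\to S$
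a $k$-linear $\Theta$-functor. Let $\Eq_k(f,p\omega)$ be the space of
equivalences $f\simeq p\omega$ of $k$-linear $\Theta$-functors. Then the map
$$\Eq_k(f,p\omega)\longrightarrow\Map_{\TCAlg(S)}(f(B),\one),\qquad
\eta\mapsto p(\eps_k)\circ\eta_B,$$
which is natural in $S$, is an equivalence.
\end{prop}

We need two elementary lemmas.

\begin{lem}\label{l-proj}
For $E\in\QCoh(k)$, the composite
$$\iota(E)\otimes B\xrightarrow{\,j\otimes\id\,}\omega_*(E)\otimes\omega_*(k)
\longrightarrow\omega_*(E)$$
is an equivalence. It identifies $\eps_E$ with $E\otimes\eps_k$.
\end{lem}

\begin{proof}
The functor $\omega$ preserves dualizable objects, hence compact objects, so
$\omega_*$ preserves colimits. It is thus enough to consider $E=k$, where the
map is the identity. The last assertion holds because $\eps$ is monoidal and
$\eps\circ\omega j\simeq\id$.
\end{proof}

\begin{lem}\label{l-lax}
Let $h\to h'$ be a morphism of lax symmetric monoidal functors $D\to S$ such that
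the induced map $h(E)\otimes h'(\one)\to h'(E)$ is an equivalence for all
$E\in D$. Then for every lax symmetric monoidal $p\colon D\to S$, restriction
and evaluation give an equivalence
$$\Nat^\otimes(h',p)\simeq\Nat^\otimes(h,p)\times
\Map_{\CAlg(S)}(h'(\one),p(\one)).$$
\end{lem}

\begin{proof}
Enlarge the universe so that $D$ and $S$ are small, and replace $S$ by its
presheaves \cite[Cor.~4.8.1.12]{HA}. This does not change the three spaces. Lax
symmetric monoidal functors are now the commutative algebras in $\Fun(D,S)$ for
Day convolution \cite[Prop.~2.12]{Gla}, so their coproduct is their convolution.
Evaluation at $\one$ has the symmetric monoidal left adjoint
$\delta(s)=\Map(\one,-)\otimes s$ (see \cite[Prop.~A.4]{HY}), and the convolution
of $h$ with $\delta(s)$ is $h(-)\otimes s$. The hypothesis therefore says that
$h'$ is the coproduct of $h$ and $\delta(h'(\one))$.
\end{proof}

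\begin{proof}[Proof of Proposition \ref{p-eq}]
Write $\Nat$ for the mapping spaces of \eqref{e-fun}. A monoidal transformation
between symmetric monoidal functors is invertible on dualizable objects, and
these generate $T$ and $\QCoh(k)$ under colimits. As $U$ is conservative,
$\Nat(f,p\omega)$ and $\Nat(f\iota,p)$ consist of equivalences. So
$\Eq_k(f,p\omega)$ is the fiber of $\Nat(f,p\omega)\to\Nat(f\iota,p)$ over the
$k$-linear structure of $f$, and it suffices to show that the map
$\eta\mapsto(\eta\iota,\,p(\eps_k)\circ\eta_B)$ is an equivalence
\begin{equation}\label{e-phi}
\Nat(f,p\omega)\longrightarrow\Nat(f\iota,p)\times\Map(f(B),\one).
\end{equation}
This formula makes sense in each of the three terms of \eqref{e-fun}. That is, we
may read $f$ and $p$ as
\begin{enumerate}
\item[(a)] lax symmetric monoidal functors with values in $S$;
\item[(b)] functors on $\Theta$-algebras with values in $\CAlg(S)$;
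\item[(c)] functors on $\Theta$-algebras with values in $\TCAlg(S)$.
\end{enumerate}
Here $\Map(f(B),\one)$ is taken in $\CAlg(S)$ for (a) and (b), and in $\TCAlg(S)$
for (c). The map \eqref{e-phi} is the fiber product of the three resulting maps,
so we can treat them one at a time.

In each case the adjunction $(\omega,\omega_*)$ gives an equivalence
$$\Nat(f,p\omega)\simeq\Nat(f\omega_*,p),\qquad
\eta\mapsto\theta=p\eps\circ\eta\omega_*.$$
Naturality of $\eta$ gives
$\theta\circ fj\simeq p(\eps\circ\omega j)\circ\eta\iota\simeq\eta\iota$. Our map
thus becomes $\theta\mapsto(\theta\circ fj,\theta_k)$. In case (a), this is an
equivalence by Lemmas \ref{l-proj} and \ref{l-lax}.

In cases (b) and (c), Lemma \ref{l-proj} says that for every $\LSym$-algebra $R$,
the maps $j_R$ and $\omega_*(k\to R)$ make $\omega_*(R)$ the coproduct of
$\iota(R)$ and $B$. Hence $f\omega_*$ is the coproduct of $f\iota$ and the
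constant functor $f(B)$. Since $k$ is initial, a transformation from this
constant functor to $p$ is the same as a map $f(B)\to p(k)=\one$.
\end{proof}

\section{Tannaka duality}

Stacks are fpqc stacks on affine $k$-schemes. As in \cite{NT}, the
$\Theta$-category $\QCoh(Y)$ is defined for \emph{small} stacks $Y$, that is,
small colimits of affine schemes, by sending colimits to limits. Its dualizable
objects form $\Parf(Y)$, and $\IParf(Y):=\Ind(\Parf(Y))$. For a $k$-linear
$\LSym$-algebra $R$, the stack $\Spec R$ is $A\mapsto\Map(R,A)$. This functor is
accessible, so $\Spec R$ is small.

\subsection{Tannakian $\Theta$-categories and their fiber functors}

A complex $E\in\QCoh(k)$ has \emph{positive Tor-dimension}, or is
\emph{positive} for short, if $E\otimes-$ preserves coconnective complexes.
Positive complexes are coconnective, and are stable under tensor products,
retracts, direct sums and filtered colimits. A bounded complex of projective
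modules in degrees $\geq0$ is positive, so every perfect complex has a positive
shift.

The next two definitions are those of \cite[\S2.2]{NT}.

\begin{df}
A \emph{neutralized Tannakian $\Theta$-category} is a $k$-linear
$\Theta$-functor $\omega\colon T\to\QCoh(k)$ with the following properties.
\begin{enumerate}
\item[(T1)] $T$ is rigid.
\item[(T2)] $\omega$ is conservative.
\item[(T3)] $T$ has a $t$-structure, bounded on compact objects, with
$T^{\leq0}=\omega^{-1}(\QCoh(k)^{\leq0})$ and for which $\omega$ is $t$-exact.
\end{enumerate}
\end{df}

\begin{df}
A \emph{pointed Tannakian gerbe} is a pointed stack $x\colon\Spec k\to F$ with
the following properties.
\begin{enumerate}
\item[(G1)] $F$ is connected: the sheaf $\pi_0(F)$ is trivial.
\item[(G2)] If a morphism $G_1\to G_2$ of pointed connected stacks induces an
equivalence on $\QCoh$, then $\Map(G_2,F)\to\Map(G_1,F)$ is an equivalence.
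\item[(G3)] $\Omega_xF\simeq\Spec C$ for a coconnective $\LSym$-algebra $C$ of
positive Tor-dimension.
\item[(G4)] $x^*\colon\IParf(F)\to\QCoh(k)$ satisfies (T1)--(T3).
\end{enumerate}
\end{df}

In \cite{NT}, the functor in (G4) is a $\Theta$-functor for a specific
$\Theta$-structure on $\IParf(F)$. Conditions (T1)--(T3) do not involve this
structure, so we need not recall it.

Given $(T,\omega)$, let $\Fib^{\LSym}(T)$ be the stack whose $A$-points are the
$k$-linear $\Theta$-functors $T\to\QCoh(A)$. By passage to limits, maps
$Y\to\Fib^{\LSym}(T)$ are the $k$-linear $\Theta$-functors $T\to\QCoh(Y)$. The
points that are locally equivalent to $A\otimes\omega$ form a full sub-stack
$\Fib^{\LSym}_*(T)$, pointed by $\omega$. It is small by Lemma~\ref{l-fib}
below, and its inclusion corresponds to the \emph{unit morphism}
$$\beta\colon T\longrightarrow\QCoh(\Fib_*^{\LSym}(T)).$$

\subsection{The duality theorem}

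\begin{thm}[{\cite[Thm.~2.9]{NT}}]\label{t-main}
Let $(T,\omega)$ be a neutralized Tannakian $\Theta$-category over $k$, and let
$F=\Fib_*^{\LSym}(T)$.
\begin{enumerate}
\item The unit morphism $\beta$ is an equivalence on dualizable objects, and so
induces a symmetric monoidal equivalence $T\simeq\IParf(F)$.
\item $F$ is a pointed Tannakian gerbe.
\end{enumerate}
\end{thm}

We keep the notation of \S\ref{s-eq}, write $x\colon\Spec k\to F$ for the base
point, and set $C:=\omega(B)$. The proof uses three lemmas.

\begin{lem}\label{l-fib}
The algebra $C$ is positive. If $\Spec A\to F$ classifies
$f\colon T\to\QCoh(A)$, then $f(B)$ is coconnective and $\eps_k$ induces an
equivalence
$$\Spec A\times_F\Spec k\simeq\Spec f(B).$$
In particular $\Omega_xF\simeq\Spec C$, and $F$ is small.
\end{lem}

\begin{proof}
By Lemma \ref{l-proj} we have $-\otimes C\simeq\omega\omega_*$. This functor is
left $t$-exact by (T3), so $C$ is positive. There is a faithfully flat $A\to A'$
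with $A'\otimes_Af(B)\simeq A'\otimes C$, so $f(B)$ is coconnective.

For any $A\to A'$, an $A'$-point of the fiber product is an equivalence
$A'\otimes_Af\simeq A'\otimes\omega$ of $k$-linear $\Theta$-functors. By
Proposition \ref{p-eq}, this is the same as a map $f(B)\to A'$ of
$\LSym$-algebras under $A$, naturally in $A'$. Finally, $F$ is connected, so it
is a geometric realization of the small stacks $\Spec C^{\otimes n}$.
\end{proof}

Thus $\QCoh(F)$ is presentable, and $\beta$ and $x^*$ have right adjoints
$\beta_*$ and $x_*$. From $x^*\beta\simeq\omega$ we get
$\beta_*x_*\simeq\omega_*$.

\begin{lem}\label{l-coind}
If $E\in\QCoh(k)$ is positive, the counit $\beta\beta_*x_*E\to x_*E$ is an
equivalence. In particular, $x^*x_*E\simeq E\otimes C$ is positive.
\end{lem}

\begin{proof}
Put $N=\beta\omega_*E$. The counit is the map $N\to x_*E$ adjoint to
$\eps_E\colon x^*N\to E$. Let $V\in\QCoh(F)$. For a small stack $Y$ over $F$, put
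$Y'=Y\times_F\Spec k$. Pulling back to $Y'$ and composing with $\eps_E$ gives
$$\Map(V|_Y,N|_Y)\longrightarrow\Map(V|_{Y'},E|_{Y'}).$$
We must show that this is an equivalence for $Y=F$. Colimits of stacks are
universal, so both sides send colimits in $Y$ to limits. It is thus enough to
treat $Y=\Spec A$, classifying some $f$. The map is then obtained by applying
$\Map(V|_Y,-)$ to
$$N|_Y\longrightarrow\Gamma(Y',E|_{Y'}).$$
By Lemmas \ref{l-proj} and \ref{l-fib}, this is the canonical map
$E\otimes f(B)\to\Gamma(\Spec f(B),E\otimes\OO)$, with $f(B)$ coconnective. It is
an equivalence by Proposition \ref{p-aff}.
\end{proof}

\begin{lem}\label{l-shift}
If $V\in\QCoh(F)$ and $x^*V$ is positive, the counit $\beta\beta_*V\to V$ is an
equivalence.
\end{lem}

\begin{proof}
Call such a $V$ positive. Every $y\colon\Spec A\to F$ factors through $x$ after a
faithfully flat extension of $A$. Hence $x^*$ is conservative, and we have to
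show that
$$K(V):=\mathrm{fib}(\omega\beta_*V\to x^*V)$$
is zero. The same local factorization shows that all $y^*V$ are coconnective,
and that for $W\in T^{\leq-1}$ all $y^*\beta W$ lie in degrees $\leq-1$. So
$$\Map(W,\beta_*V)\simeq\lim_y\Map(y^*\beta W,y^*V)\simeq *.$$
Thus $\beta_*V\in T^{\geq0}$, and $K(V)$ is coconnective for every positive $V$.

Now consider the cofiber sequence
$$V\longrightarrow x_*x^*V\longrightarrow V'.$$
It splits after applying $x^*$, by the triangle identity. So $x^*V'$ is a retract
of $x^*x_*x^*V$, and $V'$ is positive by Lemma \ref{l-coind}. The same lemma
gives $K(x_*x^*V)=0$. Since $K$ is exact,
$$K(V)\simeq K(V')[-1].$$
By induction, $K(V)$ lies in degrees $\geq n$ for all $n$ and all positive $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $T^+\subset T$ and $\QCoh(F)^+\subset\QCoh(F)$ consist of the objects whose
image in $\QCoh(k)$, under $\omega$ and $x^*$ respectively, has a positive shift.
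By Lemma \ref{l-shift}, the counit of $(\beta,\beta_*)$ is invertible on
$\QCoh(F)^+$. In particular, $\beta_*$ sends $\QCoh(F)^+$ to $T^+$. For $W\in T^+$,
the triangle identity then shows that $\beta$ inverts the unit
$W\to\beta_*\beta W$. So does $\omega\simeq x^*\beta$, and the unit is invertible
by (T2). We obtain an equivalence
\begin{equation}\label{e-plus}
\beta\colon T^+\simeq\QCoh(F)^+.
\end{equation}
Both sides are stable under tensor products and contain all dualizable objects
of the ambient $\s$-categories. Hence $\beta$ identifies the dualizable objects
of $T$ with $\Parf(F)$. Passing to ind-objects and using (T1) proves (1).

For (2), condition (G1) holds by construction and (G3) is part of Lemma
\ref{l-fib}. The equivalence in (1) identifies $x^*\colon\IParf(F)\to\QCoh(k)$
with $\omega$, since the two agree on compact objects and preserve filtered
colimits. This gives (G4).

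Finally, let $u\colon G_1\to G_2$ be as in (G2). Then $u^*$ is an equivalence of
$k$-linear $\Theta$-categories, so
$$\Map(G_2,\Fib^{\LSym}(T))\simeq\Map(G_1,\Fib^{\LSym}(T)).$$
As $u$ is surjective on the sheaves $\pi_0$, a map from $G_2$ lands in $F$ if
and only if its restriction to $G_1$ does. This gives (G2).
\end{proof}

\begin{rmk}
The equivalence \eqref{e-plus} says a little more than the theorem. If $k$ has
finite global dimension, for instance if $k$ is a field or $\mathbb{Z}$, then
$T^+$ consists of all eventually coconnective objects. As in \cite{NT}, the
equivalence $T\simeq\IParf(F)$ is asserted only for the symmetric monoidal
structures.
\end{rmk}

\appendix

\section{Functions on affine stacks}

For $E=k$, the proposition below is the theorem of \cite{Toe,MM} mentioned in
the introduction. The device of covering a coconnective algebra by a discrete one
is not new either; compare \cite[\S4]{DAG8} and \cite{MM}.

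We use the following basic properties of $\LSym=\bigoplus_q\LSym^q$
\cite{BCN,Rak}. It commutes with filtered colimits, and its algebras concentrated
in degree $0$ are the ordinary commutative algebras. If $P$ is a bounded complex
of finite free modules in degrees $\geq0$, with associated cosimplicial module
$P^\bullet$, then $\LSym^q(P)$ is the normalized complex of $\Sym^q(P^\bullet)$,
which is a bounded complex of projective modules.

\begin{prop}\label{p-aff}
Let $R$ be a coconnective $k$-linear $\LSym$-algebra and let $E\in\QCoh(k)$ be
positive. Then the canonical map
$$E\otimes R\longrightarrow\Gamma(\Spec R,E\otimes\OO)=\lim_{R\to A}E\otimes A$$
is an equivalence.
\end{prop}

\begin{proof}
We first construct a map $R\to R^0$, with $R^0$ discrete, such that:
\begin{enumerate}
\item[(i)] for every coconnective $R$-module $M$, the cofiber of
$M\to R^0\otimes_RM$ is coconnective;
\item[(ii)] every map from $R$ to a discrete algebra factors through $R^0$.
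\end{enumerate}
Choose a map $P=\bigoplus_ik[-n_i]\to R$, with all $n_i\geq1$, that is surjective
on $H^{>0}$. Put $L=\LSym(P)$ and $R'=k\otimes_LR$. The complex $(L/k)[1]$ is
positive. Indeed, we may assume that the sum is finite, and then
$\Sym^q(P^\bullet)$ vanishes in cosimplicial degree $0$ for $q\geq1$. The bar
construction gives $R'\otimes_RM=k\otimes_LM$ an exhaustive increasing filtration
with graded pieces $((L/k)[1])^{\otimes q}\otimes M$, $q\geq0$. So $R\to R'$
satisfies (i), and in particular $R'$ is coconnective. It satisfies (ii) because
every map $P\to A$ is null, and it is zero on $H^{>0}$. We iterate and take for
$R^0$ the colimit of $R\to R'\to R''\to\cdots$.

Let $R^\bullet$ be the co-nerve of $R\to R^0$. Its terms are coconnective by (i).
By (ii), $\Spec R^\bullet$ is the nerve of a cover of $\Spec R$, so
$$\Gamma(\Spec R,E\otimes\OO)\simeq\lim\Gamma(\Spec R^\bullet,E\otimes\OO).$$
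Let $I$ be the fiber of $R\to R^0$. The fiber of the map from $R$ to the $n$-th
partial totalization of $R^\bullet$ is $I^{\otimes_R(n+1)}$
\cite[Prop.~2.14]{MNN}. By (i), $I^{\otimes_R(n+1)}\otimes_R(E\otimes R)$ lies in
degrees $\geq n+1$. Hence $E\otimes R\simeq\lim(E\otimes R^\bullet)$.

Write $K(R)$ for the fiber of the map in the statement. It is coconnective, and
we have shown that $K(R)\simeq\lim K(R^\bullet)$. Suppose that $K$ lies in
degrees $\geq n$ on all coconnective algebras. Then $H^nK(R)$ injects into
$H^nK(R^0)$, which is zero because $R^0$ is discrete. So $K$ lies in degrees
$\geq n+1$, and by induction it vanishes.
\end{proof}

\begin{rmk}
The coefficients do not make Proposition \ref{p-aff} a stronger input than the
case $E=k$ used in \cite{NT}. Applied to $(k\oplus E)\otimes R$ and to the
algebras $(k\oplus E)\otimes A$, where $k\oplus E$ is the trivial square-zero
extension, that case gives
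$(k\oplus E)\otimes R\simeq\lim_{R\to A}(k\oplus E)\otimes A$. The proposition is
a direct summand of this equivalence.
\end{rmk}

\end{document}
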